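\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\im}{Im}

\title[Robin condition and magnetic bound states]{Robin condition and bound states of the magnetic Laplacian in a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Laplacian with a constant magnetic field and a Robin condition in an infinite sector. For an attractive boundary condition of any strength, we prove that a bound state exists if and only if the opening is less than $\pi$. A repulsive condition reverses this rule. For almost flat sectors we identify the parameter at which the reversal occurs. For any fixed opening and strong enough repulsion, a bound state exists if and only if the opening exceeds $\pi$.
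\end{abstract}
\maketitle

\section{Introduction}

We address two questions about a charged particle near a corner. The first is whether every convex corner binds the particle when the boundary is attractive and a magnetic field is present. The second is what happens when the boundary is repulsive. Both are decided by one identity, in which the corner appears as a potential carried by its bisector.

We identify $\R^2$ with $\mathbb C$ and put, for $0<\alpha<2\pi$,
\[
\Omega_\alpha=\{re^{i\vartheta}:\ r>0,\ |\vartheta|<\alpha/2\}.
\]
Let $\A_0=(-x_2,0)$ and $\gamma\in\R$. The operator $\mathcal L_{\alpha,\gamma}$ is the self-adjoint operator in $L^2(\Omega_\alpha)$ defined by the form
\begin{equation}\label{form}
q_{\alpha,\gamma}(u)=\int_{\Omega_\alpha}|(\nabla-i\A_0)u|^2\,dx+\gamma\int_{\partial\Omega_\alpha}|u|^2
\end{equation}
on $H^1_{\A_0}=\{u\in L^2:(\nabla-i\A_0)u\in L^2\}$. The boundary is attractive for $\gamma<0$ and repulsive for $\gamma>0$. A field of strength $b$ is reduced to this case by a dilation, which replaces $\gamma$ by $\gamma/\sqrt b$. We write
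\[
\lambda(\alpha,\gamma)=\inf\sigma(\mathcal L_{\alpha,\gamma}),\qquad \Theta(\gamma)=\lambda(\pi,\gamma).
\]
The essential spectrum starts at $\Theta(\gamma)$ (Section~\ref{sec:ess}). A \emph{bound state} is an eigenfunction with eigenvalue below $\Theta(\gamma)$. Thus a bound state exists if and only if $\lambda(\alpha,\gamma)<\Theta(\gamma)$.

\subsection{Attractive boundary}

For $\gamma=0$, these bound states describe the onset of superconductivity at corners \cite{Ja,Pan,Bo,BD}. It was long conjectured that they exist exactly for $\alpha<\pi$ (cf.\ \cite{Bo}). Existence was obtained for openings up to about $0.595\pi$ in \cite{ELP}, for openings close to $\pi$ in \cite{BFKR}, and recently for all $\alpha<\pi$ by Kachmar and Sundqvist \cite{KS}.

The Robin problem was taken up by Exner, Lotoreichik and P\'erez-Obiol \cite{ELP}. They found sufficient conditions for a bound state, which apply when the opening is small or the attraction is strong. Without a magnetic field, every convex sector binds when $\gamma<0$ (cf.\ \cite{KP}), but the diamagnetic inequality does not carry this over to $\mathcal L_{\alpha,\gamma}$. Our first theorem settles the attractive problem for all values of the parameters.

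\begin{thm}\label{thm1}
Let $\gamma\le0$ and $0<\alpha<2\pi$. The operator $\mathcal L_{\alpha,\gamma}$ has a bound state if and only if $\alpha<\pi$.
\end{thm}

The case $\gamma=0$, $\alpha<\pi$ is the theorem of \cite{KS}. Our proof does not use it.

\subsection{Repulsive boundary}

The function $\Theta$ is continuous and increasing, and $0.59<\Theta(\gamma)<1$ for $\gamma\ge0$. Hence the equation
\begin{equation}\label{gamma0}
\gamma_0^2\big(\gamma_0^2+\Theta(\gamma_0)\big)=1
\end{equation}
has a unique positive solution, and $0.78<\gamma_0<0.87$. This is the value at which the curvature term in the semi-classical asymptotics for smooth domains changes sign (cf.\ \cite{Ka,FLRV}).

\begin{thm}\label{thm2}
Let $\gamma\ne\gamma_0$. There exists $\delta>0$ such that, for $|\alpha-\pi|<\delta$, the operator $\mathcal L_{\alpha,\gamma}$ has a bound state if and only if
\[
(\pi-\alpha)(\gamma_0-\gamma)>0.
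\]
\end{thm}

So the rule that every convex corner binds is false for each $\gamma>\gamma_0$. Under strong repulsion, the reversal reaches every opening.

\begin{thm}\label{thm3}
Let $0<\alpha<2\pi$. There exists $\gamma_\alpha>0$ such that, for $\gamma\ge\gamma_\alpha$, the operator $\mathcal L_{\alpha,\gamma}$ has a bound state if and only if $\alpha>\pi$.
\end{thm}

\begin{rem}
By scaling, Theorem~\ref{thm3} applies to a fixed repulsive boundary in a weak field. We do not determine the whole set of pairs $(\alpha,\gamma)$ with $\gamma>0$ for which a bound state exists.
\end{rem}

Several ingredients have earlier sources. The functions $\psi$ and $\rho_-$ below are linear versions of the potential and cost functions of Correggi and Rougerie \cite{CR}. Trial states with a phase correction near the bisector were used for almost flat Neumann corners in \cite{CG,BFKR}. Tiling arguments for magnetic eigenvalues appear in \cite{CLPS}, and holomorphic trial states for Robin problems in \cite{FFGKP}.

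We write $\jy=1+|y|$. The letters $c,C$ denote positive constants that may change from line to line.

Section~\ref{sec:1d} concerns the half-line model. In Section~\ref{sec:sector} we derive the identity and prove Theorems~\ref{thm1} and~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec:rep}.

\section{Analysis of the half-line operator}\label{sec:1d}

\subsection{The de Gennes operator with a Robin condition}

A Fourier transform along the boundary of the half-plane gives
\begin{equation}\label{Theta}
\Theta(\gamma)=\inf_{\xi\in\R}\ \inf_{\|f\|_{L^2(-\xi,\infty)}=1}\Big(\int_{-\xi}^\infty\big(|f'|^2+y^2|f|^2\big)dy+\gamma|f(-\xi)|^2\Big).
\end{equation}
We use the following facts from \cite{DH,Ka}. One has $\Theta(\gamma)<1$, and the infimum is attained at a unique $\xi=\xi(\gamma)>0$ and a positive normalized function $F$, which decays rapidly together with its derivatives. With $\Theta=\Theta(\gamma)$,
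\begin{equation}\label{F}
F''=(y^2-\Theta)F,\quad F'(-\xi)=\gamma F(-\xi),\quad \int yF^2=0,\quad \xi^2=\Theta+\gamma^2 .
\end{equation}
Unless stated otherwise, integrals in $y$ are over $(-\xi,\infty)$. Put
\[
D=F(-\xi)^2,\qquad \eps=1-\Theta,\qquad M_k=\int y^kF^2,\qquad V=M_4-M_2^2 .
\]
Our only numerical input concerns $\gamma=0$. The error bounds of \cite{Bo2} give $\Theta(0)=0.5901\ldots$ and $\sqrt{D(0)}>0.8729$, so
\begin{equation}\label{num}
\Theta(0)>0.59,\qquad D(0)^2>0.58 .
\end{equation}

We introduce the functions
\[
\psi(y)=2\int_y^\infty rF(r)^2dr,\qquad \rho_\pm=\tfrac12(F^2\pm\psi),\qquad \eta=F'+yF,
\]
and the effective potential
\begin{equation}\label{Y}
Y=FF'+y\psi=F\eta-2y\rho_- .
\end{equation}

\begin{lem}\label{lem:sign}
For every $\gamma$ we have $\psi\ge0$, $\eta<0$ and $0<\rho_-\le\rho_+\le F^2$. Moreover,
\begin{equation}\label{eta}
\eta(y)=-\eps e^{y^2/2}\int_y^\infty e^{-r^2/2}F(r)\,dr,\qquad \rho_-(y)=\int_y^\infty F|\eta|,\qquad \Big(\frac{F'}F\Big)'=-\frac{\psi}{F^2}\in[-1,0].
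\end{equation}
If $\gamma\le0$, then $F'\le\gamma F$ and $Y\le0$.
\end{lem}

\begin{proof}
The function $\psi$ vanishes at $-\xi$ and at infinity, increases for $y<0$ and decreases for $y>0$. Hence $\psi\ge0$. The first two formulas in \eqref{eta} follow from $\eta'=y\eta+\eps F$ and $\rho_-'=F\eta$. They give $\eta<0$ and $\rho_->0$, so $\psi<F^2$.

The functions $F'^2-(y^2-\Theta)F^2$ and $\psi$ have the same derivative and vanish at infinity. They are therefore equal, which is the third formula.

If $\gamma\le0$, it follows that $F'/F\le\gamma\le0$. The first expression in \eqref{Y} then shows that $Y\le0$ for $y\le0$, and the second shows it for $y\ge0$.
\end{proof}

\begin{lem}\label{lem:mom}
For every $\gamma$,
\begin{gather}
M_2=\frac\Theta2-\frac{\gamma D}4,\qquad M_3=\frac D6(1+2\gamma\xi),\qquad M_4=\frac38\big(1+2\Theta M_2-\xi D(1+\gamma\xi)\big),\label{mom}\\
\int Y=M_3-\frac D2=\frac D3(\gamma\xi-1),\label{intY}\\
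4M_2^2\le1-\xi D.\label{CS}
\end{gather}
In particular, $\int Y$ has the sign of $\gamma-\gamma_0$.
\end{lem}

\begin{proof}
The function $\rho=F^2$ satisfies $\rho'''=4(y^2-\Theta)\rho'+4y\rho$. At $y=-\xi$ we have $\rho=D$, $\rho'=2\gamma D$ and $\rho''=4\gamma^2D$. Multiplying by a polynomial $P$ and integrating by parts gives
\[
\int\big(4(y^2-\Theta)P'+4yP-P'''\big)F^2=D\,(P''-2\gamma P')(-\xi).
\]
The choices $P=y,y^2,y^3$ yield \eqref{mom}. Since $\psi'=-2yF^2$, we have $\int y\psi=M_3$ and $\int\psi=2M_2$. The first of these gives \eqref{intY}. By \eqref{eta},
\[
\int\frac{\psi^2}{F^2}=-\int\psi\Big(\frac{F'}F\Big)'=-2\int yFF'=1-\xi D,
\]
and \eqref{CS} follows from the Cauchy--Schwarz inequality. The last assertion follows from \eqref{gamma0} and $\xi^2=\Theta+\gamma^2$.
\end{proof}

\subsection{A moment inequality in the attractive case}

\begin{lem}\label{lem:key}
If $\gamma\le0$, then $M_3\ge0$ and
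\[
\sqrt{2VM_2}<D-3M_3 .
\]
\end{lem}

\begin{proof}
Put $\beta=-\gamma$, $d=\xi D$ and $p=\beta\xi$. From $F'\le-\beta F$ we get $D\ge2\beta$, and \eqref{CS} gives $d\le1$. Thus $p\le\frac12$ and $M_3\ge0$. The probability density $F^2$ is at most $D$, and its mean lies at distance $\xi$ from the endpoint. Hence $\xi\ge 1/(2D)$, that is, $d\ge\frac12$.

Using the minimizer of \eqref{Theta} for one parameter as a trial state for the other, we find
\[
\Theta\le\Theta(0)-\beta D(0),\qquad \Theta(0)\le\Theta+\beta D .
\]
Therefore $D\ge D(0)$, and \eqref{num} gives
\begin{equation}\label{low}
D^2>0.58,\qquad \xi^2\ge\Theta>0.59-\beta D .
\end{equation}

By \eqref{mom} we have $\Theta\le2M_2$. Together with \eqref{CS}, this gives
\[
V\le\tfrac38(1-d+dp)+\tfrac12M_2^2\le\tfrac12(1-d)+\tfrac38dp .
\]
Since $2M_2\le\sqrt{1-d}$ and $\frac38d\sqrt{1-d}\le0.145$, we obtain
\[
2VM_2\le\tfrac12(1-d)^{3/2}+0.145\,p .
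\]
On the other hand, $D-3M_3=D(\frac12+p)$, whose square is at least $\frac14D^2+0.58\,p$. It is therefore enough to prove
\begin{equation}\label{goal}
\tfrac12(1-d)^{3/2}<\tfrac14D^2+0.435\,p .
\end{equation}
The left side is less than $0.177$, because $d\ge\frac12$. So \eqref{goal} holds if $D^2\ge0.71$ or $p\ge0.074$.

In the remaining case, $\beta D=pD^2/d\le1.42\,p$. By \eqref{low}, and since $p<0.074$,
\[
d^2=D^2\xi^2\ge0.58\,(0.59-1.42\,p)\ge(0.584-0.76\,p)^2 .
\]
Consequently
\[
\tfrac12(1-d)^{3/2}\le\tfrac12(0.416+0.76\,p)^{3/2}\le0.135+0.4\,p .
\]
This implies \eqref{goal}, as $\frac14D^2>0.145$.
\end{proof}

\subsection{Weighted estimates in the repulsive case}

Put $\Phi=e^{y^2/2}F$. Then $\Phi'/\Phi=\eta/F<0$, and \eqref{eta} reads
\begin{equation}\label{Phi}
\frac{|\eta(y)|}{F(y)}=\eps e^{y^2}\int_y^\infty e^{-r^2}\frac{\Phi(r)}{\Phi(y)}\,dr\le\eps e^{y^2}\int_y^\infty e^{-r^2}dr .
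\end{equation}

\begin{lem}\label{lem:w}
For each $R\ge0$ there exist $c,C>0$ such that, for all $\gamma\ge0$ and $y\ge\max(-R,-\xi)$,
\[
|\eta|\le\frac{C\eps F}{\jy},\qquad \frac{c\,\eps F^2}{\jy^2}\le\rho_-\le\frac{C\eps F^2}{\jy^2},\qquad |Y|\le\frac{C\eps F^2}{\jy}.
\]
Furthermore, for every $G\in H^1_{\rm loc}([1,\infty))$,
\begin{equation}\label{hardy}
\int_2^\infty F^2|G|^2\le\int_1^2F^2|G|^2+\frac C\eps\int_1^\infty\rho_-|G'|^2 .
\end{equation}
\end{lem}

\begin{proof}
The bound on $\eta$ follows from \eqref{Phi}. As $\eps<1$, it implies $\Phi(r)\ge c\,\Phi(y)$ for $y\le r\le y+1$. Inserting this in \eqref{Phi} gives $|\eta|\ge c\,\eps F/\jy$. Now write
\[
\rho_-(y)=\int_y^\infty\frac{|\eta|}F\,\Phi^2e^{-r^2}dr .
\]
The upper bound on $\rho_-$ follows because $\Phi$ decreases. The lower bound follows by keeping only $r\le y+1$. The bound on $Y$ then follows from \eqref{Y}.

Since $F'\le-yF$, we have $(F^2/y)'\le-2F^2$ for $y>0$. For $1\le y_0\le2$ and $T>2$, an integration by parts gives
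\[
2\int_{y_0}^TF^2|G|^2\le F(y_0)^2|G(y_0)|^2+\int_{y_0}^T\Big(F^2|G|^2+\frac{F^2}{y^2}|G'|^2\Big).
\]
Absorb the middle term, let $T\to\infty$ and average over $y_0$. This gives \eqref{hardy}.
\end{proof}

\begin{lem}\label{lem:large}
For $\gamma\ge0$ we have $\eps\le2e^{-\gamma^2}$. As $\gamma\to+\infty$, $F(y)\to\pi^{-1/4}e^{-y^2/2}$ locally uniformly. There exist $c,R>0$ such that, for all large $\gamma$,
\[
\rho_-\ge c\,\eps\quad\text{for }y\le0,\qquad Y\ge0\quad\text{for }y\le-R .
\]
\end{lem}

\begin{proof}
Note that $\gamma\le\xi$ and $\xi^2\le\gamma^2+1$. By \eqref{eta}, $F(t-\xi)\ge F(-\xi)e^{\gamma t-t^2/2}$ for $t\ge0$. The formula for $\eta(-\xi)=(\gamma-\xi)F(-\xi)$ therefore gives
\[
1\ge\xi-\gamma\ge\eps\int_0^\infty e^{(\gamma+\xi)t-t^2}dt\ge\tfrac12\eps e^{\gamma^2}.
\]

By \eqref{Phi}, $|\Phi'/\Phi|\le\sqrt\pi\,\eps e^{y^2}$. Hence $\Phi/\Phi(0)\to1$ locally uniformly, and
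\[
\log\frac{\Phi(-\xi)}{\Phi(0)}\le C\eps e^{\xi^2}\le C .
\]
Thus $\Phi\le C\Phi(0)$ everywhere. Dominated convergence in $\int\Phi^2e^{-y^2}=1$ gives $\Phi(0)\to\pi^{-1/4}$, which proves the convergence of $F$.

For $y\le0$ we have $\rho_-(y)\ge\rho_-(0)\ge c\,\eps$ by Lemma~\ref{lem:w}, and $F|\eta|\le\sqrt\pi\,\eps\Phi^2\le C\eps$. So $Y\ge\eps(2c|y|-C)$ there.
\end{proof}

\section{Analysis of the Laplacian in a sector}\label{sec:sector}

\subsection{The essential spectrum}\label{sec:ess}

We recall the standard argument (cf.\ \cite{Bo,ELP}). Take a quadratic partition of unity that depends only on the angle, with one function supported near each side and one supported away from both. The half-plane is bounded below by $\Theta$ and the plane by $1>\Theta$. The localization formula therefore gives
\[
q_{\alpha,\gamma}(u)\ge(\Theta-CR^{-2})\|u\|^2
\]
for $u$ supported in $\{|x|>R\}$. So there is no essential spectrum below $\Theta$. Cutting off the half-plane state $F$ far along one side gives a Weyl sequence at $\Theta$.

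\subsection{Reduction to the bisector}

Put
\[
a=\cot(\alpha/2),
\]
which has the sign of $\pi-\alpha$. On the lower half of the sector we use the Cartesian coordinates $(s,y)$ given by $x_1+ix_2=e^{-i\alpha/2}\big(s+a\xi+i(y+\xi)\big)$. This half becomes
\[
\omega=\{(s,y):\ y>-\xi,\ \sigma>0\},\qquad \sigma:=s-ay .
\]
The side of the sector is $\{y=-\xi\}$ and the bisector is $\{\sigma=0\}$. The change of variables $(s,y)\mapsto(\sigma,y)$ preserves area.

Given $u$ on $\Omega_\alpha$, define two functions on $\omega$ by
\[
u_1(x_1,x_2)=u(x_1,x_2),\qquad u_2(x_1,x_2)=\overline{u(x_1,-x_2)} .
\]
Reflection followed by conjugation preserves $|(\nabla-i\A_0)u|$. So $q_{\alpha,\gamma}(u)$ is the sum of the energies of $u_1$ and $u_2$ in $\omega$. Continuity of $u$ means that $u_2=\overline{u_1}$ on the bisector.

In $\omega$ we can write $\A_0=\A+\nabla\varphi$, where $\A$ has components $(-y,0)$ in the coordinates $(s,y)$. Since $\A_0$ vanishes on the bisector, we have $d\varphi=y\,ds=ay\,dy$ there. We fix the constant so that $\varphi=ay^2/2$ on the bisector, and we set
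\[
u_j=e^{i\varphi}F(y)\,g_j .
\]
The matching condition becomes
\begin{equation}\label{match}
g_2=e^{-iay^2}\,\overline{g_1}\quad\text{on }\{\sigma=0\}.
\end{equation}
Finally, put
\[
\E(g)=\int_\omega\Big(\rho_+|\partial_sg+i\partial_yg|^2+\rho_-|\partial_sg-i\partial_yg|^2\Big)\,ds\,dy .
\]
By Lemma~\ref{lem:sign},
\begin{equation}\label{Elow}
\E(g)\ge2\int_\omega\rho_-|\nabla g|^2\ge2\int_\omega\rho_-\big|\nabla|g|\big|^2 .
\end{equation}

\begin{pro}\label{pro:id}
Let $u$ be continuous, smooth on each closed half of the sector, and rapidly decaying together with its gradient. Then
\begin{equation}\label{id}
q_{\alpha,\gamma}(u)-\Theta\|u\|^2=\E(g_1)+\E(g_2)+2a\int Y(y)\,|g_1(ay,y)|^2\,dy .
\end{equation}
If $\gamma\ge0$, the identity holds for all $u\in H^1_{\A_0}$.
\end{pro}

\begin{proof}
Let $g$ be $g_1$ or $g_2$, and put $v=Fg$ and $(J_s,J_y)=\im(\bar g\nabla g)$. By \eqref{F},
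\[
|(\nabla-i\A)v|^2-\Theta|v|^2=F^2|\nabla g|^2+\partial_y(FF'|g|^2)-\psi'J_s .
\]
We have $\partial_sJ_y-\partial_yJ_s=2\im(\overline{\partial_sg}\,\partial_yg)$. The right side is therefore
\begin{equation}\label{div}
F^2|\nabla g|^2-2\psi\im(\overline{\partial_sg}\,\partial_yg)+\partial_s(\psi J_y)+\partial_y\big(FF'|g|^2-\psi J_s\big).
\end{equation}
The first two terms form the integrand of $\E(g)$. We apply the divergence theorem to the other two.

On $\{y=-\xi\}$, where $\psi=0$, we obtain $-\gamma\int|v|^2$. This cancels the Robin term. On the bisector, the outward normal times the length element is $(-1,a)\,dy$, and we obtain
\[
\int\Big(aFF'|g|^2-\psi\im(\bar g\,\dot g)\Big)dy,\qquad \dot g=\frac{d}{dy}\,g(ay,y).
\]
By \eqref{match}, $|g_1|=|g_2|$ and $\im(\overline{g_1}\dot g_1)+\im(\overline{g_2}\dot g_2)=-2ay|g_1|^2$ on the bisector. Adding the two contributions gives \eqref{id}.

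For the last assertion, note that
\[
F(\partial_sg\pm i\partial_yg)=(\partial_s+iy)v\pm i\partial_yv-i\Big(y\pm\frac{F'}F\Big)v .
\]
By Lemma~\ref{lem:w} with $R=\xi$, the functions $y+F'/F$, $\rho_-(y-F'/F)^2/F^2$ and $Y/F^2$ are bounded. Hence each term of \eqref{id} is continuous on $H^1_{\A_0}$, in which $C_c^\infty(\overline{\Omega_\alpha})$ is dense.
\end{proof}

\subsection{Upper bound for the ground state energy}

\begin{pro}\label{pro:up}
We have $\lambda(\alpha,\gamma)<\Theta$ whenever
\begin{equation}\label{crit}
a^2\Big(\sqrt{(1+a^2)VM_2}+aM_3\Big)+2a\int Y<0 .
\end{equation}
\end{pro}

\begin{proof}
Let $k,L>0$, and let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi(0)=1$. We take
\[
g_1=g_2=\chi(\sigma/L)\,e^{i\theta},\qquad \theta=-\frac a2\Big((y^2-M_2)e^{-k\sigma}+M_2\Big).
\]
These functions satisfy \eqref{match}, so they define a function $u$ to which \eqref{id} applies. We have $|g_1|=1$ on the bisector.

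As $L\to\infty$, we have $\int_\omega F^2|\nabla\chi(\sigma/L)|^2=\mathcal O(L^{-1})$. Since $|\psi|\le F^2$, the first two terms of \eqref{div} show that $\E(g_j)\to\int_\omega F^2|\nabla\theta|^2$. With $h=\frac a2(y^2-M_2)$, this limit equals
\[
\frac1{2k}\int F^2\big(k^2h^2+(h'+akh)^2\big)=\frac{a^2}2\Big(\frac{k(1+a^2)V}4+\frac{M_2}k+aM_3\Big).
\]
We choose $k$ to minimize this expression. Then $q_{\alpha,\gamma}(u)-\Theta\|u\|^2$ converges to the left side of \eqref{crit}.
\end{proof}

\subsection{Lower bound for almost flat sectors}

\begin{pro}\label{pro:low}
Let $\gamma\ge0$ and $\gamma\neq\gamma_0$. If $|a|$ is small enough and $a\int Y\ge0$, then $\lambda(\alpha,\gamma)=\Theta$.
\end{pro}

\begin{proof}
Assume $|a|\le1$. The constants below depend only on $\gamma$. Let $u\in C_c^\infty(\overline{\Omega_\alpha})$, fix $j$, and regard $G=|g_j|$ as a function of $(\sigma,y)$. Let $S=\omega\cap\{\sigma<1\}$, let $m$ be the mean of $G$ over $S\cap\{y<2\}$, and put $G_1=G-m$.

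Apply Poincar\'e's inequality on $S\cap\{y<2\}$, and \eqref{hardy} on each line $\sigma=\mathrm{const}$. With \eqref{Elow}, we get
\[
\int_SF^2G_1^2\le C\,\E(g_j).
\]
We also have the trace bound
\[
G_1(0,y)^2\le\int_0^1\Big(2\jy G_1^2+\jy^{-1}|\partial_\sigma G|^2\Big)d\sigma .
\]
Multiply it by $|Y|$ and integrate. Lemma~\ref{lem:w} with $R=\xi$ gives
\[
I:=\int|Y|\,G_1(0,y)^2\,dy\le C\,\E(g_j).
\]
Since $\int Y\ne0$, it follows that
\[
a\int Y\,G(0,y)^2dy\ge|a|\Big(m^2\Big|\int Y\Big|-2|m|\,\|Y\|_{L^1}^{1/2}I^{1/2}-I\Big)\ge-C|a|\,\E(g_j).
\]
For small $|a|$, the right side of \eqref{id} is therefore nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

If $\alpha\ge\pi$, then $a\le0$, and $Y\le0$ by Lemma~\ref{lem:sign}. All terms on the right side of \eqref{id} are nonnegative, so $\lambda(\alpha,\gamma)=\Theta$.

If $\pi/2\le\alpha<\pi$, then $0<a\le1$. By \eqref{intY} and $M_3\ge0$, the left side of \eqref{crit} is at most
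\[
a\Big(\sqrt{2VM_2}+3M_3-D\Big).
\]
This is negative by Lemma~\ref{lem:key}, so there is a bound state.

If $\alpha<\pi/2$, let $n$ be the least integer with $n\alpha\ge\pi/2$. Then $n\alpha<\pi$. Cut $\Omega_{n\alpha}$ into $n$ sectors of opening $\alpha$. Since $\gamma\le0$, adding the Robin terms on the cuts does not increase the form. Each piece is equivalent to $\Omega_\alpha$ by a rotation and a change of gauge, so
\[
q_{n\alpha,\gamma}(u)\ge\lambda(\alpha,\gamma)\|u\|^2\qquad\text{for all }u .
\]
Hence $\lambda(\alpha,\gamma)\le\lambda(n\alpha,\gamma)<\Theta$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

For $\gamma\le0$ the statement is contained in Theorem~\ref{thm1}. Let $\gamma>0$. By Lemma~\ref{lem:mom}, the condition $(\pi-\alpha)(\gamma_0-\gamma)>0$ is equivalent to $a\int Y<0$. If it holds, then \eqref{crit} is true for small $|a|$. If it fails, Proposition~\ref{pro:low} applies. \qed

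\section{Analysis of strong repulsion}\label{sec:rep}

We now prove Theorem~\ref{thm3}. There is nothing to prove for $\alpha=\pi$. In this section $\alpha$ is fixed, and the constants may depend on $\alpha$ but not on $\gamma$.

\subsection{Existence for $\alpha>\pi$}

Put $p=\pi/\alpha\in(\frac12,1)$ and $z=x_1+ix_2=re^{i\vartheta}$. We use the gauge $\widetilde\A=\frac12(-x_2,x_1)$ and the trial state
\[
u=\exp\big(-\tfrac14|z|^2+\kappa z^p\big),\qquad \kappa>0 .
\]
It belongs to the form domain and satisfies $(\partial_1-i\widetilde A_1)u+i(\partial_2-i\widetilde A_2)u=0$. With $w=\log|u|$ we have $\Delta w=-1$, and therefore
\[
|(\nabla-i\widetilde\A)u|^2=2|\nabla w|^2|u|^2=|u|^2+\tfrac12\Delta|u|^2 .
\]
On both sides of the sector, $w=-r^2/4$, and the outward normal derivative of $w$ is $-\kappa pr^{p-1}$. We apply the divergence theorem. The flux through a small arc around the vertex is $\mathcal O(r^p)$, so
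\[
q_{\alpha,\gamma}(u)-\|u\|^2=2\int_0^\infty\big(\gamma-\kappa pr^{p-1}\big)e^{-r^2/2}\,dr .
\]
Take $\kappa=C_0\gamma$, with $C_0$ so large that the right side is at most $-\gamma$. For $\gamma\ge1$,
\[
\|u\|^2\le\int_{\R^2}e^{-r^2/2+2\kappa r^p}dx\le\exp\big(C\gamma^{2/(2-p)}\big).
\]
Thus $1-\lambda(\alpha,\gamma)\ge\exp(-C\gamma^{2/(2-p)})$. On the other hand, $1-\Theta\le2e^{-\gamma^2}$ by Lemma~\ref{lem:large}. Since $2/(2-p)<2$, we conclude that $\lambda(\alpha,\gamma)<\Theta$ for large $\gamma$.

\subsection{Absence of bound states for $\alpha<\pi$}

Here $a>0$. Suppose that there is a bound state $u$ for each $\gamma$ in a sequence tending to $+\infty$. Along this sequence $\xi\to\infty$ and $\eps\to0$.

\medskip
\noindent\textbf{Step 1. Concentration near one point of the bisector.}
Let $R$ be as in Lemma~\ref{lem:large}. For an interval $I$, put
\[
\mathfrak m(I)=\sum_{j=1}^2\int_{\{0<\sigma<1,\ y\in I\}}|u_j|^2,\qquad\text{and let}\qquad N=\int_{-R}^\infty\frac{|u_1(ay,y)|^2}{\jy}\,dy .
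\]
The left side of \eqref{id} is negative. Lemmas~\ref{lem:w} and~\ref{lem:large} therefore give
\begin{equation}\label{EN}
\E(g_1)+\E(g_2)\le C\eps N .
\end{equation}
By Kato's inequality, $-\Delta|u|\le|u|$ in $\Omega_\alpha$. The local maximum principle, in a disc of radius $\sin(\alpha/2)$ centered on the bisector, gives
\[
|u_1(ay,y)|^2\le C\,\mathfrak m\big((y-1,y+1)\big)\qquad(y\ge-R).
\]
For $X\ge3$ and $I_X=(-R-1,X+1)$, it follows that
\[
N\le C\,\mathfrak m(I_X)+CX^{-1}\mathfrak m\big((2,\infty)\big),
\]
with $C$ independent of $X$. Next, apply \eqref{hardy} on the lines $\sigma=\mathrm{const}$. With \eqref{Elow} and \eqref{EN}, we get
\[
\mathfrak m\big((2,\infty)\big)\le\mathfrak m(I_X)+CN .
\]
We fix $X$ so large that these two estimates give $N\le C\,\mathfrak m(I_X)$. We then normalize $u$ by $\mathfrak m(I_X)=1$, and obtain
\begin{equation}\label{Esmall}
\E(g_1)+\E(g_2)\le C\eps .
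\end{equation}

\medskip
\noindent\textbf{Step 2. The limiting functions.}
The domains $\omega$ exhaust the half-plane $\omega_\infty=\{\sigma>0\}$. On any bounded range of $y$, Lemmas~\ref{lem:w} and~\ref{lem:large} show that $F$, $\rho_+$ and $\rho_-/\eps$ are bounded below by a positive constant for large $\gamma$. By \eqref{Esmall}, the normalization and Poincar\'e's inequality, $g_1$ and $g_2$ are bounded in $H^1$ of every half-disc $\omega_\infty\cap B_r$.

Along a subsequence, they converge weakly in $H^1$ and strongly in $L^2$ of these half-discs. The limits $f_1,f_2$ have the following properties.
\begin{enumerate}
\item They are not both zero, and their traces satisfy \eqref{match}.
\item They are holomorphic in $\zeta=s+iy$, because $\int|\partial_sg_j+i\partial_yg_j|^2=\mathcal O(\eps)$ locally.
\item They have finite Dirichlet integral in the convex cone $\mathcal C=\omega_\infty\cap\{y<0\}$, because $\rho_-\ge c\,\eps$ for all $y\le0$.
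\end{enumerate}
The last property and Poincar\'e's inequality on $\mathcal C\cap B_r$ give
\begin{equation}\label{growth}
\int_{\mathcal C\cap B_r}|f_j|^2\le Cr^4\qquad(r\ge1).
\end{equation}

\medskip
\noindent\textbf{Step 3. The limiting functions vanish.}
Write $\zeta=(a+i)(m+in)$ with $m,n$ real. Then $y=m+an$ and $\omega_\infty=\{n<0\}$. The reflection in the bisector is $\zeta^*=(a+i)(m-in)$. Define
\[
f(\zeta)=\begin{cases}f_1(\zeta),&n<0,\\[2pt] e^{-ia(m+in)^2}\,\overline{f_2(\zeta^*)},&n>0.\end{cases}
\]
Both expressions are holomorphic and locally in $H^1$ up to the line $n=0$. By \eqref{match}, their traces on this line agree. Hence $f$ is entire.

If $n>0$ and $y<0$, then $m<0$ and $\zeta^*\in\mathcal C$, and
\begin{equation}\label{decay}
|f(\zeta)|=e^{-2a|m|n}\,|f_2(\zeta^*)| .
\end{equation}
So \eqref{growth} holds for $f$ on the whole half-plane $\{y<0\}$. By the mean value inequality, $\tilde f=f/(\zeta-i)^2$ is bounded on $\{y\le-1\}$. On the ray $m=-2an$, $n\to+\infty$, which enters this half-plane, \eqref{growth} and \eqref{decay} give
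\[
|f|\le Cn^2e^{-4a^2n^2}.
\]

For any $K>0$, the function $\tilde fe^{iK\zeta}$ is thus bounded on this ray and on the line $y=-1$. The ray divides $\{y\le-1\}$ into two angles less than $\pi$. By the Phragm\'en--Lindel\"of principle, $\tilde fe^{iK\zeta}$ is bounded in each of them. The maximum principle in the half-plane now gives
\[
|\tilde f(\zeta)|\le Ce^{-K(|y|-1)}\qquad(y\le-1),
\]
with $C$ independent of $K$. Letting $K\to\infty$, we find $f\equiv0$. Hence $f_1=f_2=0$, which contradicts Step~2. This completes the proof of Theorem~\ref{thm3}. \qed

\end{document}
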